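\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The curvature threshold for singular continuous spectrum]{The curvature threshold for singular continuous spectrum on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the rate of curvature decay at which singular continuous spectrum appears on asymptotically hyperbolic Cartan--Hadamard manifolds. It can be embedded in the absolutely continuous spectrum when all sectional curvatures satisfy $|K-K_0|\le \varepsilon/(1+r)$, for any $\varepsilon>0$. This disproves a conjecture of Jitomirskaya and Liu. It is absent when the radial curvature is $K_0+o(1/r)$.
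\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $(M_n,g)$ is a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$, and $\Delta$ is its self-adjoint Laplacian. We write $r$ for the distance from a pole, $K$ for the sectional curvature, and $K_{\rm rad}$ for its restriction to planes containing $\nabla r$. If $K_{\rm rad}\to K_0<0$ and large spheres are convex, the essential spectrum of $-\Delta$ is $[\frac{|K_0|}{4}(n-1)^2,\infty)$. Its type depends on the rate of convergence.

For eigenvalues the critical rate is known. Kumura \cite{Kum10} excluded embedded eigenvalues when $K_{\rm rad}-K_0=o(1/r)$, and constructed one with $K_{\rm rad}-K_0=O(1/r)$. Countable sets of eigenvalues were embedded in \cite{JL0}. For singular continuous spectrum there has been a gap. The limiting absorption principle excludes it when $K_{\rm rad}-K_0=O(r^{-1-\delta})$ \cite{Kum13}; see also \cite{IS}. In the other direction, Jitomirskaya and Liu \cite{JL} obtained it with $K_{\rm rad}-K_0=O(h(r)/(1+r))$, for any $h(r)\to\infty$. They conjectured that it cannot occur when $K_{\rm rad}-K_0=O(1/(1+r))$. We close the gap, and the answer differs from the conjectured one.

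\begin{theorem}\label{T1}
Let $n\ge2$ and $K_0<0$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is a smooth $n$-dimensional Cartan--Hadamard manifold with $|K-K_0|\le\varepsilon/(1+r)$ such that
\[
\sigma_{\rm ess}(-\Delta)=\sigma_{\rm ac}(-\Delta)=\Big[\tfrac{|K_0|}{4}(n-1)^2,\infty\Big),\qquad \sigma_{\rm sc}(-\Delta)\ne\emptyset .
\]
\item Every Cartan--Hadamard manifold with $K_{\rm rad}=K_0+o(1/r)$ has $\sigma_{\rm sc}(-\Delta)=\emptyset$.
\end{enumerate}
\end{theorem}

By scaling we take $K_0=-1$ from now on, and we put $\tau=(n-1)/2$. Theorem \ref{T1} follows from two more precise results, in which $c_n>0$ depends only on $n$.

\begin{theorem}\label{T2}
Let $A>0$ and $0<k\le c_nA$, and let $O$ be a neighborhood of $\tau^2+k^2$. There is a smooth Cartan--Hadamard manifold, conformal to $\mathbb H^n$, such that
\begin{enumerate}
\item $|K+1|\le A/(1+r)$,
\item $\sigma_{\rm ess}(-\Delta)=\sigma_{\rm ac}(-\Delta)=[\tau^2,\infty)$,
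\item $\sigma_{\rm sc}(-\Delta)\cap O\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Suppose $M_n$ contains a smooth compact domain whose outward normal exponential map is a diffeomorphism onto the complement. Let $r$ be the distance from this domain. Assume that $\nabla^2r\ge0$ outside a compact set, and that
\[
A:=\limsup_{r\to\infty}r\,|K_{\rm rad}+1|\le c_n .
\]
Then $\sigma_{\rm ess}(-\Delta)=[\tau^2,\infty)$, and the spectrum is purely absolutely continuous on $(\tau^2+(A/c_n)^2,\infty)$. In particular, $\sigma_{\rm sc}(-\Delta)=\emptyset$ if $A=0$.
\end{theorem}

\begin{remark}
For small $A$, singular continuous spectrum can thus reach a distance of order $A^2$ above $\tau^2$, and no further. We do not determine the best constant in this statement. A convexity hypothesis as in Theorem \ref{T3} is also made in \cite{Kum10,Kum13}, and it always holds on a Cartan--Hadamard manifold. No angular derivative of the curvature is assumed to be bounded.
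\end{remark}

The conjecture in \cite{JL} was modeled on Schr\"odinger operators on the half-line. There, Remling \cite{Rem} proved pure absolute continuity on $(0,\infty)$ for potentials of size $o(1/x)$. Kiselev \cite{Kis} proved that singular continuous spectrum is absent for $O(1/x)$ and possible for $h(x)/(1+x)$. His construction splits eigenvalues repeatedly, and its coupling constant grows with the number of energies being controlled. The manifolds of \cite{JL} are rotationally symmetric and inherit this growth. Ours are not symmetric. We send different energies along different rays, so that a fixed coupling constant suffices.

Let $g_0$ be the hyperbolic metric, with polar coordinates $(r,\omega)\in\R^+\times\Sp$, where $\Sp=S^{n-1}$ carries the normalized measure. We take $g=e^{2\varphi}g_0$ and put $d=(n-2)/2$. Up to a constant, multiplication by $e^{d\varphi}\sinh^\tau r$ maps $L^2(M_n,g)$ unitarily onto $L^2(e^{2\varphi}dr\,d\omega)$. It transforms $-\Delta-\tau^2-E$ into $e^{-2\varphi}P_E$, where
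\begin{equation}\label{P}
\begin{gathered}
P_E=-\partial_r^2+\frac{-\Delta_{\Sp}+\tau(\tau-1)}{\sinh^2r}+V_E-E,\\
V_E=e^{-d\varphi}\Delta_{g_0}e^{d\varphi}-(\tau^2+E)(e^{2\varphi}-1).
\end{gathered}
\end{equation}
For large $r$ and moderate angular frequencies, $P_Eu=0$ is an ordinary differential equation on each ray. One step of the construction starts from $N$ solutions with small tails. We first add waves of very high angular frequency, which are invisible in a given ball, to make the $N$ tails almost disjointly supported in $\omega$. We then replace each energy by two nearby ones, choosing $\varphi$ on each ray to suit the single tail that lives there. The squared norms of the solutions at most double, up to small errors. In the limit, a spectral measure dominates a multiple of a Cantor measure.

The scheme of splitting energies while doubling squared norms is Kiselev's \cite{Kis}, as is the use of the energy derivative of the phase to control norms. Our one-dimensional building blocks are of Wigner--von Neumann type. The separation of the tails uses an iteration in the spirit of Riesz products and of Aleksandrov's construction of inner functions \cite{Ale}. Becker and Yang \cite{BY} recently concentrated waves in angular channels in $\R^n$, by a different mechanism, to disprove Simon's $L^2$ conjecture. Theorem \ref{T3} is proved with a multiplier for the wave equation, related to those of Morawetz \cite{Mor} and Alinhac \cite{Ali}.

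In \S2 we prove Theorem \ref{T3}. The tools for the construction are developed in \S3, and Theorem \ref{T2} is proved in \S4.

\section{Spectral analysis of expanding ends}

We work in the setting of Theorem \ref{T3}. Modify $r$ on a compact set so that it is smooth, $r\ge1$ and $|\nabla r|\le1$. Let $\mathcal S$ be the shape operator of the level sets $\Sigma_r$. By the Riccati equation, its extreme eigenvalues $s\ge0$ satisfy
\[
|(s-1)'+(s+1)(s-1)|\le\sup\nolimits_{\Sigma_r}|K_{\rm rad}+1|
\]
almost everywhere along far rays. Hence $\limsup r\|\mathcal S-1\|\le A$. Fix $\epsilon>(n-1)A$. For $r\ge r_0$ we then have
\begin{equation}\label{shape}
\mathcal S\ge\tfrac12,\qquad |\eta|\le\epsilon/r,\qquad\text{where }\eta=\Delta r-(n-1).
\end{equation}
Since $\Delta r\to n-1$, \cite[Theorem 1.2]{Kum97} gives $\sigma_{\rm ess}(-\Delta)=[\tau^2,\infty)$. This holds for any finite $A$.

As in \cite{Kum10}, multiplication by $e^{\tau r}$ transforms $-\Delta-\tau^2$ into
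\[
H=-\Delta_\mu+q\quad\text{on }L^2(d\mu),\qquad d\mu=e^{-2\tau r}dv_g .
\]
Here $\Delta_\mu$ is the weighted Laplacian and $q$ is smooth. For $r\ge r_0$ we have $q=\tau\eta$ and $\Delta_\mu r=\eta$. Integrals in this section are taken with respect to $\mu$ or the induced measure on $\Sigma_r$. We write $\nabla^\perp$ for the gradient along $\Sigma_r$, and we fix $p=1/10$.

\begin{theorem}\label{decay}
There is $\epsilon_n>0$ with the following property. Let $\epsilon(1+1/k_0)<\epsilon_n$. Let $f\in C_0^\infty(M_n)$ and $\psi\in C_0^\infty((k_0^2,k_1^2))$ be real, and put $v(t)=\cos(t\sqrt H)\psi(H)f$. Then $\int_\R\|v(t)\|^2_{L^2(U)}dt<\infty$ for every compact set $U$.
\end{theorem}

We need two lemmas. The first rests on Kato's growth argument \cite{Kato}, which was adapted to manifolds in \cite{Kum10,Liu}. We include the version we need.

\begin{lemma}\label{rellich}
Let $I\subset(0,\infty)$ be a compact interval with $\epsilon(1+1/\min I)\le\epsilon_n$. For each sublevel set $U$ of $r$ and each $\kappa>0$ there are $R$ and $C$ such that, for $k\in I$ and $w\in H^2_{\rm loc}$,
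\[
\|w\|^2_{H^1(U)}\le\kappa\int_{r<R}r^{p-1}(|w|^2+|\nabla w|^2)+C\int_{r<R}|(H-k^2)w|^2 .
\]
\end{lemma}

\begin{proof}
Suppose not. Elliptic regularity and compactness then give $k\in I$ and a nonzero solution of $Hw=k^2w$ with $\int r^{p-1}(|w|^2+|\nabla w|^2)<\infty$. We may take $w$ real. For an integer $j\ge0$ put $z=r^jw$, $\iota=\min(j,1)$, $Z=k^2+j(j+1)r^{-2}-\iota r^{-1}$, and
\[
E_j(r)=\int_{\Sigma_r}z_r^2+Zz^2-|\nabla^\perp z|^2 .
\]
For real $x$, the equation gives
\begin{align*}
r^{1-x}(r^xE_j)'=\int_{\Sigma_r}&(x+4j-r\eta)z_r^2+\big((x+r\eta)Z+rZ'\big)z^2\\
&+2(rq+j\eta-\iota)zz_r+\big\langle(2r\mathcal S-x-r\eta)\nabla^\perp z,\nabla^\perp z\big\rangle .
\end{align*}
For $j=0$ and $x=p$ this is nonnegative for large $r$, if $\epsilon_n$ is small. Since $\int r^{p-1}|E_0|\,dr<\infty$, we get $E_0\le0$ for large $r$.

Now take $x=3$. The coefficient of $z^2$ is at least $k^2+j^2/(2r^2)$ for $r\ge r_1$, with $r_1$ independent of $j$. So $r^3E_j$ is nondecreasing on $[r_1,\infty)$ for all large $j$. Let $N(r)=\int_{\Sigma_r}w^2$. By unique continuation, $N(r_2)>0$ for some $r_2\ge r_1$. Moreover,
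\[
r^{-2j}E_j=E_0+\frac jr\Big(N'-\int_{\Sigma_r}\eta w^2\Big)+\Big(\frac{j(2j+1)}{r^2}-\frac1r\Big)N .
\]
Fix $j$ so large that $E_j(r_2)>0$. Then $E_j>0$ on $[r_2,\infty)$. Since $E_0\le0$, we obtain $N'>0$ for large $r$. This contradicts $\int r^{p-1}N\,dr<\infty$.
\end{proof}

Let $v$ be as in Theorem \ref{decay}. It solves $v_{tt}+Hv=0$. Put $e=v_t^2+|\nabla v|^2$, and note that $\int(e+v^2)$ is bounded in $t$. For large $t$ define
\[
G=t^{-1/2}\big(\sqrt t+(t+\sqrt t-r)_+\big)^{1/2},\qquad m=r^{p-1}G,
\]
\[
\alpha=2t^p,\qquad \beta=\chi(r)\big(\min(r,t)^p+t^p(1-G)\big).
\]
Here $\chi$ is a cutoff equal to $0$ for $r\le r_0$ and to $1$ for $r\ge r_0+1$. We have $t^{-1/4}\le G\le1+t^{-1/2}$ and $0\le\beta\le\alpha$. Set
\[
\mathcal E(t)=\int\alpha e+2\beta v_tv_r+(\alpha-\beta)qv^2 .
\]

\begin{lemma}\label{mult}
Let $r_0$ be large and $U=\{r\le r_0+1\}$. There are $c,C>0$ depending only on $n$, and a constant $C_1$, such that as $t\to\infty$
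\[
\mathcal E'\le-c\int me+(C\epsilon^2+o(1))\int m(e+v^2)+C_1\int_U(e+v^2)+O(t^{-1.1}).
\]
\end{lemma}

\begin{proof}
The operator $\psi(H)$ corresponds to an even $C_0^\infty$ function of $\sqrt{-\Delta}$. Finite propagation speed therefore gives $\int re<\infty$ at $t=0$. For $\Theta=\min((r-t)_+,j)$ and $t\ge0$, the energy identity gives
\[
\frac d{dt}\int\Theta(e+qv^2)\le\int_{r>t}|q|v^2=O\Big(\frac1{1+t}\Big).
\]
Since $rq$ is bounded, letting $j\to\infty$ yields
\begin{equation}\label{ext}
\int_{r>t+\sqrt t}e=O(t^{-1/2}\log t).
\end{equation}

Put $X=(v_t-v_r)/\sqrt2$ and $Y=(v_t+v_r)/\sqrt2$, and let
\[
D_+=-(\partial_t+\partial_r)(\alpha-\beta),\qquad D_-=-(\partial_t-\partial_r)(\alpha+\beta).
\]
Multiply the equation by $2(\alpha v_t+\beta v_r)$ and integrate by parts. This gives
\begin{align*}
\mathcal E'=\int&-D_+X^2-D_-Y^2+\big\langle(\alpha_t+\beta_r+\beta\eta-2\beta\mathcal S)\nabla^\perp v,\nabla^\perp v\big\rangle\\
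&-2\beta\eta XY-2\sqrt2\,\beta qvY+(\alpha-\beta)_t\,qv^2 .
\end{align*}
On $U$ all coefficients are bounded uniformly in $t$. On $\{r>t+\sqrt t\}$ the integrand is at most $O(t^{p-1})(e+|v|\sqrt e)+O(t^{p-2})v^2$, and $m\le t^{p-5/4}$. By \eqref{ext}, this region contributes $O(t^{-1.1})$.

In the remaining region $\alpha-\beta=(t^p-r^p)_++t^pG$. Differentiation gives
\begin{align*}
D_+&\ge p(r^{p-1}-t^{p-1})_++(\tfrac12-p)t^{p-1}G-t^{p-5/4}\ge cm-t^{p-5/4},\\
D_-&\ge p(r^{p-1}-t^{p-1})_++t^{p-1}\big(G^{-1}-(\tfrac12-p)G-4p\big)\ge c\,r^{p-1}G^{-1}.
\end{align*}
For the last inequality in each line, treat $r\le t/2$ and $r>t/2$ separately. The term $t^{p-5/4}$ contributes $O(t^{-1.1})$.

In this region we also have $\frac12r^p\le\beta\le4r^p$ and $\alpha_t+\beta_r\le3r^{p-1}+t^{p-3/4}$. So, by \eqref{shape}, the angular term is at most $-cm|\nabla^\perp v|^2$. The two cross terms are bounded by
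\[
C\epsilon r^{p-1}(|X|+|v|)|Y|\le\tfrac c2r^{p-1}G^{-1}Y^2+C'\epsilon^2m(X^2+v^2).
\]
Finally, $|(\alpha-\beta)_tq|\le Ct^{p-1}/(rG)=o(1)m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{decay}]
Let $\theta(t)=(1+\sigma^2t^2)^{-1}$ with $0<\sigma\le1$, and fix a large $T$. All $O(1)$ terms below are uniform in $\sigma$. The quantity
\[
\mathcal D=\int_T^\infty\theta^2\int m(e+v^2)\,dt
\]
is finite, and we show that it is $O(1)$.

The time frequencies of $v$ lie in $\{|k|\ge k_0\}$. Hence $v=h*v_t$, where $h(t)=h_1(k_0t)$ for a fixed bounded, rapidly decreasing function $h_1$. By Cauchy--Schwarz, $v^2\le Ck_0^{-1}|h|*v_t^2$. Since $|\partial_t\log(\theta^2m)|\le Ct^{-1/2}$, the weight $\theta^2m$ changes by at most a factor $2$ under time shifts of size at most $t^{1/4}$. Larger shifts contribute $O(1)$. Therefore
\begin{equation}\label{freq}
\int_T^\infty\theta^2\int mv^2\,dt\le Ck_0^{-2}\int_T^\infty\theta^2\int me\,dt+O(1).
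\end{equation}

Next, $0\le-(\theta^2)'\le4\theta^2/t$ and $\alpha-\beta\le Ct^pG$. Also $\mathcal E\ge\int(\alpha-\beta)qv^2\ge-o(t)\int mv^2$. Multiply Lemma \ref{mult} by $\theta^2$, integrate by parts on $[T,\infty)$, and use \eqref{freq}. If $\epsilon_n$ is small and $T$ is large, we obtain
\begin{equation}\label{Dbound}
\mathcal D\le C_2\int_T^\infty\theta^2\int_U(e+v^2)\,dt+O(1),
\end{equation}
with $C_2$ independent of $\sigma$.

Let $I$ be an interval slightly larger than $[k_0,k_1]$, and let $\hat w(k)$ be the Fourier transform in time of $w=\theta v$. Since $\hat\theta(s)=\pi\sigma^{-1}e^{-|s|/\sigma}$, the frequencies $|k|\notin I$ contribute $O(1)$ to the norms of $w$, $w_t$ and $\nabla w$ in $L^2(dt\,d\mu)$. The function $(\partial_t^2+H)w=2\theta'v_t+\theta''v$ also has norm $O(1)$. Apply Lemma \ref{rellich} to $\hat w(k)$ for $|k|\in I$, and use Plancherel's theorem. Recall that $v$ is even in $t$, and note that $G\ge\frac12$ on $\{r<R\}$ for $t\ge2R$. We get
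\[
\int_\R\theta^2\int_U(e+v^2)\,dt\le C_3\kappa\,\mathcal D+O_\kappa(1),
\]
with $C_3$ independent of $\kappa$ and $\sigma$. For small $\kappa$, this and \eqref{Dbound} give $\mathcal D=O(1)$. Now let $\sigma\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Take $c_n\le\epsilon_n/(2n)$. If $k_0>A/c_n$, we can choose $\epsilon$ so that Theorem \ref{decay} applies. Let $\rho_f$ be the spectral measure of $f$ for $H$. Then
\[
\langle f,v(t)\rangle=\int\cos(t\sqrt E)\,\psi(E)\,d\rho_f(E)
\]
belongs to $L^2(dt)$, so $\psi\,d\rho_f$ is absolutely continuous. This proves the assertion, since $C_0^\infty(M_n)$ is dense. The spectrum below $\tau^2$ is discrete, which gives the last statement.
\end{proof}

\section{Preparations}

We return to the operator \eqref{P}. Fix a compact interval $J\subset(0,\infty)$ with $\max J<2\min J$. Constants $C$ now depend only on $n$ and $J$. The number $R_0$ is sufficiently large, and $R\ge R_0$. A quantity is \emph{negligible} if it is $O(R^{-j})$ for every $j$.

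We write $\|\cdot\|$ for the norm of $L^2(dr\,d\omega)$, and $\|\cdot\|_R$ for the same norm over $\{r<R\}$. The norms of $L^1(\Sp)$ and $L^2(\Sp)$ are $\|\cdot\|_1$ and $\|\cdot\|_2$. Functions are real and of the form $\sinh^\tau r$ times an element of $H^2_{\rm loc}(\mathbb H^n)$. Equations hold across the origin.

A smooth function $\varphi$ is \emph{admissible} if it vanishes for $r\le R_0$ and
\begin{equation}\label{adm}
|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|\le C_n\max J/r .
\end{equation}
The constant $C_n$ depends only on $n$ and is fixed after \eqref{window}. For such $\varphi$ and $E=k^2$ with $k\in J$, we have $|V_E|\le C/r$.

We keep track of solutions together with their derivatives in $E$. A \emph{$k$-pair} is a pair of functions $(u,\dot u)$. Its \emph{defect} and its \emph{flux} are
\[
\|P_Eu\|+\|P_E\dot u-e^{2\varphi}u\|\quad(E=k^2),\qquad F=W(u,\dot u),
\]
where $W(y,z)=y_rz-yz_r$. The pair is \emph{plane beyond $R$}, with amplitudes $a,b:\Sp\to\mathbb C$, if
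\[
u=\Re(ae^{ikr}),\qquad \dot u=\Re\Big(\big(b+\tfrac{ir}{2k}a\big)e^{ikr}\Big)\qquad\text{for }r\ge R .
\]
Equivalently, $-u_{rr}-k^2u=0$ and $-\dot u_{rr}-k^2\dot u=u$ there. In that region
\begin{equation}\label{flux}
F=k\Im(\bar ab)+O(r|a|^2).
\end{equation}

\begin{lemma}[Correction]\label{corr}
Let $k\in J$ and $E=k^2$. Let $\varphi$ be admissible, and let $\varphi$ and $f,\dot f\in L^2$ be supported in $\{r\le R\}$. There is a $k$-pair $(w,\dot w)$, plane beyond $4R$, whose amplitudes $a,b$ are spherical polynomials of degree at most $e^{2R}$, such that
\[
\|P_Ew-f\|+\|P_E\dot w-e^{2\varphi}w-\dot f\|\le e^{-R}(\|f\|+\|\dot f\|),
\]
\[
\|w\|_{4R}+\|a\|_2\le R^C\|f\|,\qquad \|\dot w\|_{4R}+\|b\|_2\le R^C(\|f\|+\|\dot f\|).
\]
\end{lemma}

\begin{proof}
Let $P^0_E$ be the operator with $\varphi=0$. We claim that for $\gamma\ge1$ and smooth compactly supported $v$,
\begin{equation}\label{carl}
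\gamma^2\iint(\gamma+r)^{\gamma-1}v^2\le C\iint(\gamma+r)^{\gamma+1}(P_E^0v)^2 .
\end{equation}
It suffices to consider a spherical harmonic of degree $\ell$. The potential is then $Z=(\tau+\ell)(\tau+\ell-1)/\sinh^2r$. Put $\varrho=(\gamma+r)^\gamma$.

If $\tau+\ell\ge1$, then $(\varrho Z)'\le0$, and $v'^2-Zv^2$ has a nonnegative limit at $r=0$. Integrating the derivative of $\varrho(v'^2+(E-Z)v^2)$ gives
\[
\int\varrho'(v'^2+Ev^2)\le2\int\varrho\,|v'|\,|P_E^0v|,
\]
which implies \eqref{carl}. The only other case is $n=2$, $\ell=0$. There all homogeneous solutions are bounded, so $|v(r)|\le C\int_r^\infty|P^0_Ev|$, and Hardy's inequality gives \eqref{carl}.

Fix $\gamma$ large and take $R_0\ge\gamma$. Then $V_E$ can be absorbed in \eqref{carl}. Thus $\|v\|\le R^C\|P_Ev\|$ for $v$ supported in $\{r<5R\}$. By duality we can solve $P_Ew=f$, and then $P_E\dot w=e^{2\varphi}w+\dot f$, in $\{r<5R\}$, with the stated bounds on the norms over this ball.

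For $r>R$ the spherical harmonics decouple. Those of degree greater than $e^{2R}$ see a potential of size at least $e^{2R}/C$ on $[R,R+5]$. By repeated use of Caccioppoli's inequality, this part of the solution and its $r$-derivative are smaller by a factor $e^{-2R}$ on $[R+2,R+3]$. We cut it off there. For the remaining harmonics the potential is $O(e^{4R-2r})$. Their Cauchy data at $r=4R$ are therefore bounded by their $L^2$ norms on $[4R,4R+1]$. Continue them from $r=4R$ as a plane pair with the same Cauchy data. The error is $O(e^{-4R}R^C)(\|f\|+\|\dot f\|)$.
\end{proof}

Let $\Lambda$ be the constant fixed after Lemma \ref{win}; it depends only on $n$ and $J$. A \emph{configuration at scale $R\in\mathbb N$} consists of the following data:
\begin{itemize}
\item an admissible $\varphi$ vanishing for $r\ge R$;
\item a set $\mathcal K\subset J\cap Q^{-1}\Z$ with $N\le\sqrt{\log R}$ elements, where $Q\le R$ is a positive integer;
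\item for each $k\in\mathcal K$, a $k$-pair that is plane beyond $R$ and satisfies
\end{itemize}
\begin{gather}
\text{defect}\le e^{-\log^2R},\qquad \|a\|_{C^2}+\|b\|_{C^2}\le e^R,\label{c1}\\
\|a\|_2^2\le R^{-3/2},\qquad \|b\|_2+\|\dot u\|_R\le R^\Lambda,\label{c2}\\
\|e^\varphi u\|_R^2\le2N-1,\qquad \|F(R,\cdot)\|_1\le2N-1.\label{c3}
\end{gather}

\begin{lemma}[Separation]\label{sep}
Given a configuration at scale $R$, put $R_1=R^{1.01}$. Keeping $\varphi$ fixed, we can change the pairs in $\{r>R\}$ so that they are plane beyond $R_1$, have negligible defects, and satisfy
\begin{gather*}
\|a\|_{C^2}+\|b\|_{C^2}\le e^{R_1},\qquad\|a\|_2^2\le R^{-1.49},\qquad\|b\|_2+\|\dot u\|_{R_1}\le R^{\Lambda+2},\\
\|e^\varphi u\|_{R_1}^2\le2N-1+R^{-0.4},\qquad\|F(R_1,\cdot)\|_1\le2N-1+R^{-0.4}.
\end{gather*}
Moreover, there is a measurable partition $\Sp=\bigcup_{k\in\mathcal K}\Omega_k$ such that the new amplitude $a_k$ of the $k$-pair has negligible norm in $L^2(\Sp\setminus\Omega_k)$.
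\end{lemma}

\begin{proof}
\emph{Adding one wave.} With $K_{ik}$ the Macdonald function, put $\mathcal B_E(s)=K_{ik}(2e^{-s})/|\Gamma(ik)|$. This function solves $-\mathcal B''+4e^{-2s}\mathcal B=E\mathcal B$ and is $O(\exp(-e^{-s}))$ as $s\to-\infty$. As $s\to+\infty$,
\[
\mathcal B_E(s)=\Re(e^{ic(k)}e^{iks})+O(e^{-2s}),\qquad c(k)=\arg\Gamma(ik).
\]
These estimates can be differentiated in $s$ and $E$, at the cost of a factor $1+|s|$.

We shall choose numbers $t_j\in[20Rj,20Rj+4R]$ for $1\le j\le3\log^3R$. Put $L_j=\lceil e^{t_j}\rceil$, $L_0=1$ and $c_j=\cos(L_j\vartheta)$, where $\vartheta$ is the distance from a fixed point of $\Sp$. Then $L_j\ge e^{15R}L_{j-1}$. The function $c_j$ is a spherical polynomial of degree $L_j$, and
\[
\|(\Delta_\Sp+L_j^2)c_j\|_2=(n-2)L_j\|\cot\vartheta\,\sin L_j\vartheta\|_2\le CL_j^{3/2}.
\]
Let $h,\dot h$ be real functions on $\Sp$ with $C^i$ norms at most $e^{2R}L_{j-1}^i$ for $i=0,1,2$. Consider the pair
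\[
\Big(\mathcal B_E(r-t_j)\,hc_j,\ \ \big(\partial_E\mathcal B_E(r-t_j)\,h+\mathcal B_E(r-t_j)\,\dot h\big)c_j\Big).
\]
Cut it off so that it vanishes for $r\le5R$, and interpolate to its plane asymptotics on $[R_1-1,R_1]$. For $r\ge5R$,
\[
\Big\|\Big(\frac{-\Delta_\Sp+\tau(\tau-1)}{\sinh^2r}-4e^{2t_j-2r}\Big)(hc_j)\Big\|_2\le e^{-2R}e^{2t_j-2r},
\]
and likewise for $\dot h$. Since $e^{-2s}\mathcal B_E$ and $e^{-2s}\partial_E\mathcal B_E$ lie in $L^2(\R)$, the defect is $O(e^{-2R})$. Adding this pair to a $k$-pair changes its amplitudes by
\begin{equation}\label{move}
a\mapsto a+\mathsf e\,hc_j,\qquad b\mapsto b+\mathsf e\,\dot hc_j+O(t_j|h|),\qquad \mathsf e=e^{ic(k)-ikt_j}.
\end{equation}

We shall use the following averaging rule. Suppose $|\mathcal G(\omega,y)|\le e^{3R}$, and that $\mathcal G$ varies by $O(e^{-2R})$ when $\omega$ moves a distance $2\pi/L_j$ with $y$ fixed. Integration in $\vartheta$ over one period at a time gives
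\begin{equation}\label{avg}
\int_\Sp\mathcal G(\omega,c_j(\omega))\,d\omega=\int_\Sp\frac1{2\pi}\int_0^{2\pi}\mathcal G(\omega,\cos s)\,ds\,d\omega+O(e^{-2R}).
\end{equation}

\emph{Approximate signs.} Take a block of $D=\lceil\log^2R\rceil$ consecutive indices $j$. Start from $\xi=0$ and make the successive replacements
\[
\xi\mapsto\xi+\tfrac12(1-\xi^2)c_j .
\]
Then $|\xi|\le1$ throughout, and after the $j$-th replacement $\|\xi\|_{C^i}\le CL_j^i$ for $i\le2$. Each replacement multiplies $1-\xi^2$ by $1-\xi c_j-\frac14(1-\xi^2)c_j^2$. Replace $c_j$ by $\cos s$ in this factor. For each $\xi\in[-1,1]$ the result is a nonconstant function of $s$ with mean at most $1$. By Jensen's inequality and compactness, its square root has mean at most some absolute constant $\theta<1$. By \eqref{avg}, for each original amplitude $a$ the final $\xi$ satisfies
\begin{equation}\label{sign}
\int_\Sp|a|^2(1-\xi^2)\le\int_\Sp|a|^2\sqrt{1-\xi^2}\le\theta^D+O(e^{-R}).
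\end{equation}
This is negligible.

\emph{Separating two energies.} Let $k\ne k'$ belong to $\mathcal K$, and write $k/k'=m/m'$ in lowest terms. Then $m,m'\ge2$. By the Chinese remainder theorem, for suitable $t$ the pair $(kt,k't)$ takes modulo $\pi$ any prescribed value in $\frac\pi{m'}\Z\times\frac\pi m\Z$. We may shift $t$ by multiples of $\pi Q\le4R$.

It follows that there are real bases $(\mathsf e_1,\mathsf e_2)$ and $(\mathsf e'_1,\mathsf e'_2)$ of $\mathbb C$, each made of unit vectors whose lines meet at an angle at least $\pi/3$, with the following property. For any $i,l\in\{1,2\}$ and any $j$, we can choose $t_j$ so that $\mathsf e$ in \eqref{move} equals $\pm\mathsf e_i$ for $k$ and $\pm\mathsf e_l'$ for $k'$. Let $\Pi_i$ and $\Pi'_l$ be the coordinate projections of these bases.

For each of the four choices of $(i,l)$, use a new block of indices with these phases, and let $\xi_{il}$ be the resulting function. It is a sum of terms of the form $hc_j$. So $D$ applications of \eqref{move} multiply the amplitudes of the $k$-pair by $1+\xi_{il}\Pi_i$. In the same way we multiply those of the $k'$-pair by $1-\xi_{il}\Pi_l'$. The error terms in \eqref{move} are simply accumulated and are not multiplied. The four operations compose to
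\[
\sum_i(1+\xi_{i1})(1+\xi_{i2})\Pi_i\quad\text{for }k,\qquad\sum_l(1-\xi_{1l})(1-\xi_{2l})\Pi'_l\quad\text{for }k'.
\]
The product of the norms of these two matrices is at most $C\sum_{i,l}(1-\xi_{il}^2)$.

\emph{Conclusion.} Do this for every two elements of $\mathcal K$ in turn. At most $2N^2D\le3\log^3R$ indices are used. The $k$-pair acquires the amplitudes
\[
T_ka\qquad\text{and}\qquad T_kb+O(R^{1+o(1)}|a|),
\]
where $T_k(\omega)$ is a real $2\times2$ matrix with $\|T_k\|\le C^N=R^{o(1)}$. The same bound for the partial products shows that all $h$ and $\dot h$ used above have the required $C^i$ norms.

Let $\Omega_k$ be the set where $\|T_k\|$ is the largest of the $N$ norms, with ties broken arbitrarily. Off $\Omega_k$,
\[
\|T_k\|^2\le\max_{k'\ne k}\|T_k\|\,\|T_{k'}\|\le C^N\sum_\xi(1-\xi^2),
\]
where the sum runs over all blocks. So \eqref{sign} gives the last assertion of the lemma.

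The determinant of $T_k$ is a product of nonnegative factors $1\pm\xi$. Since each $c_j$ averages to zero in \eqref{avg},
\[
\int_\Sp\det T_k\,|\Im(\bar ab)|=\int_\Sp|\Im(\bar ab)|+O(e^{-R}).
\]
With \eqref{flux} and \eqref{c2}, this gives the flux bound. The other bounds follow from \eqref{c1}--\eqref{c3}, since $\mathcal B_E$ is bounded and $|h|\le C^N|a|$, $|\dot h|\le C^N|b|$.
\end{proof}

We turn to a single ray. For $\psi=\psi(r)$, the one-dimensional version of $P_Eu=0$ is
\begin{equation}\label{ode}
-y''+V^\psi_Ey=Ey,\qquad V_E^\psi=d\psi''+2d\tau\psi'+d^2\psi'^2-(\tau^2+E)(e^{2\psi}-1).
\end{equation}
The amplitude of a real solution with $E=k^2$ is $a=e^{-ikr}(y-iy'/k)$. It satisfies
\begin{equation}\label{amp}
a'=-\frac{iV_E^\psi}{2k}\big(a+\bar ae^{-2ikr}\big).
\end{equation}
Two solutions at the same energy have $W(y_1,y_2)=k\Im(\bar a_1a_2)$.

Fix $\zeta\in C_0^\infty((1,2))$ with $\zeta\ge0$ and $\int\zeta=1$. Put $\sigma(l,E)=-4dl^2+4id\tau l-2(\tau^2+E)$. A \emph{window} on $[\rho,2\rho]$ with frequency $l\in J$ is a function
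\begin{equation}\label{window}
\psi=\rho^{-1}\zeta(r/\rho)\Re(ze^{2ilr}),\qquad z=\frac{4il\beta}{\sigma(l,l^2)},\qquad\beta\in\mathbb C,\ \ |\beta|\le20\log2 .
\end{equation}
A \emph{profile} is a finite sum of windows on nonoverlapping intervals.

Since $|\sigma(l,l^2)|\ge2(\tau^2+l^2)$, the quantity $|\psi|+|\psi'|+|\psi''|$ is at most $l/r$ times a constant depending only on $n$. We fix $C_n$ so that $\chi(\omega)\psi(r)$ satisfies \eqref{adm} whenever $0\le\chi\le1$ and $\|\chi\|_{C^2}\le e^{\rho/2}$.

\begin{lemma}\label{win}
Let $k\in J$. The transfer matrices of \eqref{amp} within one window have norm at most $C$. The transfer matrix across the whole window is
\begin{enumerate}
\item $\exp(\beta\mathcal C)+O(1/\rho)$ if $k=l$, where $\mathcal Ca=\bar a$;
\item $1+O\big(1/(\rho|k-l|)\big)$ if $k\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Vwin}
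V^\psi_E=\rho^{-1}\zeta(r/\rho)\Re\big(\sigma(l,E)ze^{2ilr}\big)+O(\rho^{-2}),
\end{equation}
which gives the first claim. The leading coefficients of \eqref{amp} oscillate with frequencies $\pm2l$, $2(l-k)$ and $-2(l+k)$. In the integral equation for $a$, integration by parts bounds a term of frequency $\lambda\ne0$ by $C/(\rho|\lambda|)$. If $k=l$, the remaining term is $\rho^{-1}\zeta(r/\rho)\beta\bar a$.
\end{proof}

It follows that for any profile, the transfer matrices from $r_1$ to $r_2\ge r_1$ have norm at most $C(r_2/r_1)^{\Lambda-3}$ for some $\Lambda\ge3$. This defines $\Lambda$.

The matrix $\exp(\beta\mathcal C)$ contracts a prescribed direction by any factor in $[2^{-20},1]$, and expands the orthogonal direction by the reciprocal factor. To \emph{damp} a nonzero solution on $[\rho,2\rho]$ means to use its own frequency and $\beta=-(20\log2)\,a(\rho)/\overline{a(\rho)}$. This multiplies $|a|$ by $2^{-20}(1+O(1/\rho))$. Over successive windows, the factors $1+O(1/\rho)$ have a bounded product.

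The next lemma plays the role of the splitting lemma of \cite{Kis}, with a fixed coupling constant.

\begin{lemma}[Splitting]\label{split}
Let $S\ge R_0$, $0<\delta\le S^{-10}$, $k_\pm=k\pm\delta\in J$ and $R'=\delta^{-6/5}$. Prescribe Cauchy data at $r=S$ for solutions $y_\pm$ of \eqref{ode} with energies $k_\pm^2$. Put
\[
\mathfrak m=\sum_\pm\big(y_\pm(S)^2+y_\pm'(S)^2\big),\qquad\Phi=\frac{|W(y_-,y_+)(S)|}{4k\delta}.
\]
There is a profile $\psi$ supported in $(S,R')$, with frequencies in $\{k,k_-,k_+\}$, such that
\[
\int_S^{R'}e^{2\psi}y_\pm^2\le(1+CS^{-1/100})\Phi+S^{1.2}\mathfrak m,\qquad|a_\pm(R')|^2\le\delta^2(\Phi+S^{1.2}\mathfrak m).
\]
\end{lemma}

\begin{proof}
We may assume $\mathfrak m>0$. After changing the sign of $y_-$, we may also assume $W(y_-,y_+)(S)\ge0$. Put $\kappa=S^{-1/100}$ and $\Phi_*=\max(\Phi,S^{1.1}\mathfrak m)$.

We choose solutions $y_1,y_2$ at energy $k^2$, with Cauchy data of size $O(\sqrt{\mathfrak m})$ at $S$, such that $W(y_1,y_2)=2k\delta\Phi_*$. If $\Phi_*=\Phi$, which we call the main case, take the data of $(y_++y_-)/2$ and $(y_+-y_-)/2$. Otherwise, let the data of $y_1$ be the longer of the two given vectors, and take the data of $y_2$ orthogonal to it. In both cases the data of $y_\pm$ are combinations of those of $y_1,y_2$ with bounded coefficients.

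\emph{Control at the central energy.} We construct a profile of frequency $k$, ending at some $r_*\le\delta^{-0.6}$, such that
\begin{equation}\label{goal}
\begin{gathered}
\int_S^{r_*}e^{2\psi}y_1^2\le\kappa^2\Phi_*,\qquad\int_S^{r_*}e^{2\psi}y_2^2=\Phi_*,\\
|a_1(r_*)|^2\le C\delta\Phi_*/\kappa,\qquad|a_2(r_*)|^2\le C\kappa\delta\Phi_* .
\end{gathered}
\end{equation}
Let $Y$ be the real $2\times2$ matrix with columns $Y_i=a_i/\sqrt{2\delta\Phi_*}$. Then $\det Y=1$ and $\|Y(S)\|^2\le C\delta^{-1}S^{-1.1}$. There are three phases.

(a) In consecutive windows starting at $S$, contract the longer axis of the image of the unit disc under $Y$ by $\min(2^{20},\|Y\|)$. Stop when $\|Y\|\le2$. This happens by $r=CS\delta^{-1/40}$. Up to that point $\int\|Y\|^2\le C\delta^{-1}S^{-0.1}$.

(b) Damp $y_1$ in $j$ consecutive windows, where $2^{40j}\asymp\delta^{-1/2}$. By Lemma \ref{win} and $\det Y=1$, we end with $|Y_1|^2\asymp\delta^{1/2}$ and $|Y_2|^2\asymp\delta^{-1/2}$. This phase ends at some $r_2\le CS\delta^{-3/80}$.

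(c) Let $\psi=0$ on $[r_2,T]$. Then damp $y_2$ in $j'$ consecutive windows, where $2^{40j'}\asymp\delta^{-1/2}/\kappa$. Put $r_*=2^{j'}T$. At $r_*$ we have $|Y_2|^2\asymp\kappa$ and $|Y_1|^2\le C/\kappa$.

The integral $\int_S^{r_*}e^{2\psi}y_2^2$ depends continuously on $T$. It is less than $\Phi_*$ for $T=r_2$. It exceeds $\Phi_*$ for $T=C\delta^{-1/2}$ with $C$ large. Choose $T$ in between to get equality; then $r_*\le\delta^{-0.6}$. Finally,
\[
\int_S^{r_*}e^{2\psi}y_1^2\le C\Phi_*\big(S^{-0.1}+\delta r_*/\kappa\big)\le\kappa^2\Phi_* .
\]
This proves \eqref{goal}.

\emph{The two neighboring energies.} Write $(y_\pm,y_\pm')=x_1(y_1,y_1')+x_2(y_2,y_2')$. Variation of constants gives, with $\lambda_\pm=(k_\pm^2-k^2)/(2k\delta)=\pm1+O(\delta)$,
\[
x_1'=-\frac{\lambda_\pm e^{2\psi}}{\Phi_*}(x_1y_1y_2+x_2y_2^2),\qquad x_2'=\frac{\lambda_\pm e^{2\psi}}{\Phi_*}(x_1y_1^2+x_2y_1y_2).
\]
By \eqref{goal} and Gronwall's inequality, $x_1$ and $x_2$ are bounded on $[S,r_*]$. Cauchy--Schwarz then gives
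\[
x_2=x_2(S)+O(\kappa),\qquad x_1(r_*)=x_1(S)\mp x_2(S)+O(\kappa).
\]
In the main case $(x_1,x_2)(S)=(1,\pm1)$, so $x_1(r_*)=O(\kappa)$. Hence
\[
\int_S^{r_*}e^{2\psi}y_\pm^2\le(1+C\kappa)\Phi,\qquad|a_\pm(r_*)|^2\le C\kappa\delta\Phi .
\]
In the other case, these two quantities are at most $CS^{1.1}\mathfrak m$ and $C\delta S^{1.1}\mathfrak m/\kappa$.

Let $\psi=0$ on $[r_*,1/\delta]$. On the intervals $[2^j/\delta,2^{j+1}/\delta]$ contained in $[1/\delta,R']$, damp $y_+$ and $y_-$ alternately. By Lemma \ref{win}(2), the $j$-th window multiplies the size of the other amplitude by at most $1+O(2^{-j})$. So $|a_\pm(r)|\le C(\delta r)^{-10}|a_\pm(r_*)|$ on $[1/\delta,R']$. Both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{T2}}

We begin with the inductive step. Let $B$ be a large multiple of $5$, depending only on $n$ and $J$. The constants $C$ below do not depend on $B$, and $R_0$ is chosen after $B$.

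\begin{proposition}\label{step}
Consider a configuration at scale $R$. Put $\delta=R^{-B}$, $R'=\delta^{-6/5}$ and $\mathcal K'=\{k\pm\delta:k\in\mathcal K\}$, and assume $\mathcal K'\subset J$. There is a configuration at scale $R'$ with set $\mathcal K'$ and the following properties.
\begin{enumerate}
\item Its conformal factor is $\varphi'=\varphi+\sum_\alpha\chi_\alpha(\omega)\psi_\alpha(r)$. The $\psi_\alpha$ are profiles supported in $(S,R')$, where $S=R^{1.02}$, with frequencies in $\mathcal K\cup\mathcal K'$. The $\chi_\alpha$ have disjoint supports and $\|\chi_\alpha\|_{C^2}\le e^{S/2}$.
\item The functions $u_{k\pm\delta}$ differ from $u_k$ by at most $1/R$ in $L^2(\{r<1\})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\mathcal K'\subset(QR^B)^{-1}\Z$ with $QR^B\le R'$, and $|\mathcal K'|=2N\le\sqrt{\log R'}$. First apply Lemma \ref{sep}.

\emph{Shifting the energies.} Fix $k\in\mathcal K$, and put $\epsilon_\pm=k_\pm^2-k^2$. On $\{r\le R_1\}$ set
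\[
u_\pm=u+\epsilon_\pm\dot u,\qquad\dot u_\pm=\dot u .
\]
Continue these as $k_\pm$-pairs, plane beyond $R_1$, with the same Cauchy data. On $\{r\le R_1\}$, up to negligible terms,
\[
P_{k_\pm^2}u_\pm=-\epsilon_\pm^2e^{2\varphi}\dot u,\qquad P_{k_\pm^2}\dot u_\pm-e^{2\varphi}u_\pm=-2\epsilon_\pm e^{2\varphi}\dot u .
\]
Remove the errors in $\{r\le R_1\}$ by Lemma \ref{corr}, applied with $R_1$ in place of $R$. The corrections and their amplitudes have norm at most $\delta^2R^C$ for $u_\pm$, and at most $\delta R^C$ for $\dot u_\pm$. The resulting pairs have defect at most $e^{-R}$. They are plane beyond $4R_1$, and their amplitudes have $C^2$ norms at most $e^{CR_1}$. Property (2) holds if $B$ is large.

Before the correction, the following identities hold at $r=R_1$:
\[
W(u_\pm,\dot u_\pm)=F,\qquad W(u_-,u_+)=4k\delta F .
\]
In the plane region, the $r$-derivatives of these Wronskians are $u_\pm^2$ and $4k\delta u_-u_+$. The correction changes them in $L^1(\Sp)$ by at most $\delta R^C$ and $\delta^2R^C$, respectively.

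Let $\mathfrak m_k(\omega)$ and $\Phi_k(\omega)$ be the quantities in Lemma \ref{split} for the Cauchy data of the corrected $u_\pm$ at $(S,\omega)$. Let $F_\pm$ be the corrected fluxes. For large $B$, Lemma \ref{sep} gives
\begin{equation}\label{atS}
\begin{gathered}
\|e^\varphi u_\pm\|_S^2,\ \ \|F_\pm(S,\cdot)\|_1,\ \ \|\Phi_k\|_1\ \le\ 2N-1+R^{-1/4},\\
S^{1.2}\|\mathfrak m_k\|_1\le R^{-1/4}.
\end{gathered}
\end{equation}
The function $\ell=\sum_k\mathfrak m_k-\max_k\mathfrak m_k$ measures the failure of separation. It satisfies
\begin{equation}\label{leak}
\|\ell\|_1\le\sum_k\int_{\Sp\setminus\Omega_k}\mathfrak m_k\le\delta^2R^C .
\end{equation}

\emph{The new metric.} Choose finitely many smooth functions $0\le\chi_\alpha\le1$ on $\Sp$, with disjoint supports of diameter at most $e^{-S/10}$ and with $\|\chi_\alpha\|_{C^2}\le e^{S/2}$. We can do this so that the set where none of them equals $1$ has measure at most $Ce^{-S/10}$. Pick $\omega_\alpha$ with $\chi_\alpha(\omega_\alpha)=1$, and let $k_\alpha$ maximize $\mathfrak m_k(\omega_\alpha)$. Let $\psi_\alpha$ be the profile given by Lemma \ref{split} for the data of $u_{k_\alpha\pm\delta}$ at $(S,\omega_\alpha)$. Define $\varphi'$ as in (1). It is admissible.

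For each $\omega$, the restriction $\psi$ of $\varphi'(\cdot,\omega)$ to $r\ge S$ is a profile. Redefine each of the $2N$ pairs for $r\ge S$, keeping its Cauchy data at $S$, by solving
\[
-u_{rr}+(V^\psi_E-E)u=0,\qquad-\dot u_{rr}+(V^\psi_E-E)\dot u=e^{2\psi}u
\]
at its own energy $E$. The new pairs are plane beyond $R'$.

All transfer matrices on $[S,R']$ are bounded by $CR'^{\Lambda-3}$. By Duhamel's formula, the pairs and their $r$-derivatives have $C^2(\Sp)$ norms at most $e^{1.1S}$ on $[S,R']$. Also $V_E-V_E^\psi=O(e^{-r})$, and the pairs themselves are bounded by $e^{CR_1}$ there. So the defect in $\{r\ge S\}$ is at most $e^{-S/2}$, and \eqref{c1} holds at scale $R'$. Duhamel's formula also gives
\[
\|b\|_2+\|\dot u\|_{R'}\le R^CR'^{\Lambda-1}\le R'^\Lambda .
\]

\emph{Norms and tails.} We claim that at each $\omega_\alpha$, for every $k\in\mathcal K$ and both signs,
\begin{equation}\label{ray}
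\begin{aligned}
\int_S^{R'}e^{2\varphi'}u_\pm^2\,dr&\le(1+CS^{-1/100})\Phi_k+S^{1.2}\mathfrak m_k+CR'\ell,\\
|a_\pm(R')|^2&\le\delta^2(\Phi_k+S^{1.2}\mathfrak m_k)+C\ell .
\end{aligned}
\end{equation}
For $k=k_\alpha$ this is Lemma \ref{split}. If $k\ne k_\alpha$, then $\mathfrak m_k\le\ell$, and $k_\pm$ is at distance at least $1/(2R)$ from every frequency of $\psi_\alpha$. The windows start beyond $S\ge R$. So Lemma \ref{win}(2) shows that $|a_\pm|$ grows by at most a bounded factor, which proves the claim.

The data at $S$ have $C^1$ norms at most $e^{CR_1}$, and $R_1=o(S)$. Hence \eqref{ray} holds on all of $\{\chi_\alpha=1\}$, up to an additive error $e^{-S/20}$. The rest of the sphere contributes at most $e^{-S/20}$ to the integrals over $\Sp$. Integrate \eqref{ray} and use \eqref{atS} and \eqref{leak}. For large $B$ we obtain
\[
\|a_\pm\|_2^2\le\delta^2R^C\le R'^{-3/2},\qquad\int_\Sp\int_S^{R'}e^{2\varphi'}u_\pm^2\le2N-\tfrac12 .
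\]
This completes \eqref{c2}. On $[S,R']$ we have $\partial_rF_\pm=e^{2\varphi'}u_\pm^2$. So by \eqref{atS}, both $\|e^{\varphi'}u_\pm\|_{R'}^2$ and $\|F_\pm(R',\cdot)\|_1$ are at most $4N-1$. This is \eqref{c3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Choose $J\subset(0,2k]$ as above, so small that $\tau^2+s^2\in O$ for all $s\in J$. Choose a rational $k_0$ in its interior, and a large integer $R_0$. From now on $k$ denotes a variable wave number.

\emph{The construction.} Start with $\varphi=0$ and $\mathcal K_0=\{k_0\}$. On $\{r\le R_0\}$, let $u$ be $R_0^{-4/5}\sinh^\tau r$ times the spherical function of $\mathbb H^n$ with eigenvalue $\tau^2+E$, and let $\dot u=\partial_Eu$, both at $E=k_0^2$. Continue this as a plane pair. We have $|u|\le CR_0^{-4/5}$ and $F(R_0)=\int_0^{R_0}u^2dr$, so this is a configuration at scale $R_0$.

Iterate Proposition \ref{step}. Reindexing the scales as $R_{m+1}=R_m^{6B/5}$, and writing $\delta_m=R_m^{-B}$, we get configurations with
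\[
\mathcal K_m=\Big\{k_0+\sum_{j<m}\pm\delta_j\Big\}\subset J .
\]
The conformal factors stabilize on compact sets to an admissible $\varphi$, which agrees with the $m$-th one on $\{r\le2R_m\}$. Let $g=e^{2\varphi}g_0$ and $H=-\Delta_g-\tau^2$.

\emph{Curvature.} For $g_0$-orthonormal vectors $X,Y$,
\[
e^{2\varphi}K(X,Y)=-1-\nabla^2\varphi(X,X)-\nabla^2\varphi(Y,Y)+(X\varphi)^2+(Y\varphi)^2-|\nabla\varphi|^2 .
\]
The $g$-distance from the origin is comparable to $r$. So \eqref{adm} gives (1), if $c_n$ is small. Since $\varphi=0$ for $r\le R_0$ and $R_0$ is large, $K<0$ everywhere. Thus $g$ is a Cartan--Hadamard metric. As noted in \S2, $\sigma_{\rm ess}(H)=[0,\infty)$.

\emph{Singular continuous spectrum.} Let $\phi$ be the normalized restriction of the initial $u$ to $\{r<1\}$, and let $\rho_\phi$ be its spectral measure for $H$. Initially $\langle u,\phi\rangle\ge R_0^{-4/5}/C$. Since $\sum1/R_m\le2/R_0$, Proposition \ref{step}(2) gives $\langle u_k,\phi\rangle\ge c_0>0$ for all $m$ and all $k\in\mathcal K_m$.

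Let $\tilde u=\chi(r/R_m)u_k$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{c1}--\eqref{c3}, in the norm of $L^2(e^{2\varphi}dr\,d\omega)$,
\[
\|\tilde u\|^2\le2^{m+1},\qquad\|(H-k^2)\tilde u\|\le CR_m^{-5/4}.
\]
The intervals $I_{m,k}=\{s^2:|s-k|\le1/(3R_m)\}$, $k\in\mathcal K_m$, are disjoint. The spectral theorem gives
\[
c_0\le\langle\tilde u,\phi\rangle\le\|\tilde u\|\,\rho_\phi(I_{m,k})^{1/2}+CR_m\|(H-k^2)\tilde u\| .
\]
Hence $\rho_\phi(I_{m,k})\ge c_0^22^{-m-3}$ for all large $m$ and all $k\in\mathcal K_m$.

Let $\nu$ be the distribution of $(k_0+\sum_{j\ge0}\pm\delta_j)^2$ with independent fair signs. Testing against nonnegative continuous functions and letting $m\to\infty$, we find
\[
\rho_\phi\ge\tfrac18c_0^2\,\nu .
\]
The measure $\nu$ has no atoms. Its support has Lebesgue measure zero, because $2^m\delta_m\to0$. This proves (3).

\emph{Absolutely continuous spectrum.} Let $I\subset(0,\infty)$ be a compact interval disjoint from the Cantor set $\{k_0+\sum\pm\delta_j\}$. For large $r$, the frequencies $l$ of all windows stay a fixed distance from $I$. The expansion \eqref{Vwin} holds for $E=k^2$ with $k\in I$, with constants that now depend on $I$. On the support of a term $\chi_\alpha\rho^{-1}\zeta(r/\rho)\Re(ze^{2ilr})$ of $\varphi$, put
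\[
s_k=-\chi_\alpha\rho^{-1}\zeta(r/\rho)\Big(\frac{\sigma ze^{2ilr}}{8l(l+k)}+\frac{\overline{\sigma z}\,e^{-2ilr}}{8l(l-k)}\Big),\qquad\sigma=\sigma(l,k^2).
\]
Put $s_k=0$ elsewhere. Let $y_k$ equal $e^{ikr}(1+s_k)$ for large $r$, cut off smoothly so that it vanishes on a large ball. Angular derivatives contribute exponentially small terms to $P_{k^2}y_k$. So $P_{k^2}y_k=e^{ikr}f_k$, where $\partial_k^jf_k=O(r^{-2})$ and $\partial_k^js_k=O(r^{-1})$ for every $j$.

For $h\in C_0^\infty(I)$ let $\Psi_h(t)=\int h(k)e^{-itk^2}y_k\,dk$. By integration by parts in $k$, the region outside $r\asymp t$ is negligible as $t\to+\infty$. Consequently
\[
\|(H-i\partial_t)\Psi_h(t)\|=O(t^{-3/2}),\qquad\|\Psi_h(t)\|^2\to2\pi\|h\|^2_{L^2}.
\]
By Cook's argument, $(2\pi)^{-1/2}\lim_{t\to+\infty}e^{itH}\Psi_h(t)$ exists. It defines an isometry on $L^2(I)$ that intertwines multiplication by $k^2$ with $H$. Thus $\{k^2:k\in I\}\subset\sigma_{\rm ac}(H)$. The union of these sets over all such $I$ is dense in $[0,\infty)$, which proves (2).
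\end{proof}

\end{document}
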